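# Invariant Functionals as Strategies, and Their λ-Definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plotkin proved that, in the full type hierarchy over an infinite set, a functional of order at most two is λ-definable if it is invariant under binary logical relations. He left higher orders open, and the known characterizations at all types use Kripke relations or adjoin indeterminates to the model.

We prove that ordinary binary logical relations suffice at every type, and that graphs of functions are already enough. The proof extracts a strategy from an invariant functional and reads it back as a normal term. The same method characterizes λ-terms with algebraic effects, such as weighted sums, as the families of functionals invariant under homomorphisms. It also characterizes innocent strategies as the invariant families of Scott-continuous functionals.

## 1. Introduction

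*Game semantics* and the *Taylor expansion* both describe a program by its finite interactions. Following Tsukada and Ong [TO16], Blondeau-Patissier, Clairambault and Vaux Auclair [BCV25] relate the two directly: normal resource terms are augmentations up to isomorphism, and strategies are their weighted sums. Both descriptions say how a program computes. Neither says how to recognize, from its values alone, that an ordinary higher-order function comes from a term or a strategy.

This is the *definability problem*. Läuchli [Läu70] used the fact that definable functionals are invariant under permutations of the ground set. That condition is not sufficient, and Plotkin [Plo73, Plo80] strengthened it to invariance under *logical relations*. Over an infinite ground set, he showed that binary logical relations characterize definability up to order two. To reach all types he introduced relations indexed by Kripke worlds, leaving open whether ordinary ones would do. To our knowledge the question has remained open.

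Our first and main contribution is a positive answer (Theorem 5.5):

> Let $D$ be an infinite set and $A$ any simple type. An element of type $A$ of the full hierarchy over $D$ is λ-definable if and only if it is invariant under the logical relation generated by each function $D\to D$.

So Läuchli's condition becomes sufficient when permutations are replaced by arbitrary maps.

There are two difficulties. The first is that, from order three on, normal terms bind new variables inside their arguments, and Kripke worlds are the usual way to keep track of these. We instead let Opponent choose *names* for them, in all possible ways. A higher-order argument then becomes a first-order operation of infinite arity, and a functional becomes an infinitely branching strategy. The second difficulty is that these strategies form a set much larger than $D$, while the hypothesis only concerns maps on $D$. We recover the strategy one move at a time, by Ulam's argument on complete ultrafilters.

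Our second contribution takes coefficients into account. When the ground type ranges over the modules on a semiring, the invariant families of functionals are exactly the λ-terms with finite weighted sums. The same holds for other algebraic effects (Theorem 4.5).

Our third contribution concerns partial and infinite behaviour. When the ground type ranges over Scott domains, the invariant families of continuous functionals are exactly the innocent strategies (Theorem 6.2).

**Related work.** Characterizations at all types were given by Plotkin [Plo80] with Kripke relations, by Statman [Sta85] after adjoining indeterminates, and by Jung and Tiuryn [JT93] with Kripke relations of varying arity. Atkey [Atk09] likewise uses a Kripke form of Reynolds' parametricity [Rey83] to prove higher-order abstract syntax adequate. Van Gool, Melliès and Moreau [GMM23] study parametric families over finite sets. Definability theorems for specially built models include [HO00, AL05, TAH26], whereas our models consist of all functions, or all continuous functions. Feferman [Fef99] uses invariance under non-injective maps to study logical constants.

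Several ingredients are borrowed. Our reflection of names adapts normalization by evaluation [BS91], and the use of names as justification pointers appears in [GG12]. The read-back of a strategy follows the usual definability decomposition, as in [BCV25, Section 4.2]. Lemma 5.1 is essentially Ulam's [Ula30], and its connection with naturality goes back to Isbell [Isb60]. Implicit operations come from Reiterman [Rei82], and Lemma 5.2 is a variant of Lambek's lemma for them.

**Outline of the paper.** Section 2 fixes notation. Section 3 presents higher-order arguments as infinitary operations. Section 4 identifies the trees that come from terms, and derives the theorem with effects. Section 5 treats a single infinite set, and Section 6 treats Scott domains. Section 7 discusses the limits of the results. We use the axiom of choice throughout.

## 2. Preliminaries on Terms and Logical Relations

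**Types and terms.** Types are built from one ground type $o$ with $\to$. Each is uniquely of the form $B_1\to\cdots\to B_m\to o$.

Let $\mathbb T$ be a finitary equational theory having a model with at least two elements. We assume that $\mathbb T$ either has no operation symbol (the **pure** case) or has at least one constant. Examples are:

- the theory $\mathbb T_\bot$ of a single constant $\bot$;
- semilattices with zero, for nondeterminism;
- modules on a semiring, for the algebraic λ-calculus [Vau09]. This includes the semiring $\overline{\mathbb R}_+$ of coefficients used in [BCV25].

**Terms** are simply typed λ-terms, up to α-conversion, with a constant $\omega:o\to\cdots\to o$ for each operation of $\mathbb T$. The **normal terms** of type $o$ are given by

$$M ::= \omega\,M_1\cdots M_k \;\mid\; x\,(\lambda\vec x_1.M_1)\cdots(\lambda\vec x_m.M_m),$$

where $\omega$ and $x$ are fully applied and every $M_j$ has type $o$.

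**Logical relations.** The **full hierarchy** over a set $X$ has $X_o=X$, and $X_{B\to C}$ is the set of all functions $X_B\to X_C$. If $X$ is a model of $\mathbb T$, a closed term $M:A$ denotes an element $[\![M]\!]_X\in X_A$.

A relation $R\subseteq X\times Y$ generates a **logical relation** $R_A\subseteq X_A\times Y_A$, with $R_o=R$ and

$$f\mathrel{R_{B\to C}}f' \iff f(b)\mathrel{R_C}f'(b')\ \text{ whenever } b\mathrel{R_B}b'.$$

For a function $g:X\to Y$ we write $g_A$ for the logical relation generated by its graph. The following fact is standard, and is proved by induction on terms.

**Lemma 2.1.** *If $R$ is a submodel of $X\times Y$ and $M:A$ is closed, then $[\![M]\!]_X\mathrel{R_A}[\![M]\!]_Y$.*

In the pure case, every relation is a submodel.

## 3. Arguments as Infinitary Operations

Fix a type $A=A_1\to\cdots\to A_n\to o$ and an infinite cardinal $\mu$.

### 3.1. Names, Algebras, Trees

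**Names and questions.** For each of the finitely many subexpressions $B$ of $A$, take a set $N_B$ of $\mu$ **names**. These sets are disjoint, with union $N$, and their elements also serve as variables of type $B$. Fix distinct names $a_i\in N_{A_i}$ for $1\le i\le n$.

Let $c$ be a name of type $B_1\to\cdots\to B_m\to o$. A **question** to $c$ is a pair $(j,\vec e)$, where $1\le j\le m$ and $\vec e$ is a tuple of names whose types are the argument types of $B_j$. The names in $\vec e$ need not be distinct or fresh. The set $Q(c)$ of questions depends only on the type of $c$, and has at most $\mu$ elements.

**Definition 3.1.** An **algebra** is a model $X$ of $\mathbb T$ with an operation $c^X:X^{Q(c)}\to X$ for each name $c$. A **homomorphism** preserves these operations and those of $\mathbb T$.

**Trees.** For a set $X$, let $TX$ be the free model of $\mathbb T$ on $X$, and let

$$\Sigma X=\{(c,u)\mid c\in N,\ u:Q(c)\to X\}.$$

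Both constructions preserve injections. Hence $W_\alpha=T\Sigma\big(\bigcup_{\beta<\alpha}W_\beta\big)$ defines an increasing chain. Its union $W$ over $\alpha<\mu^+$ satisfies $W=T\Sigma W$, because $\mathbb T$ is finitary and $|Q(c)|\le\mu$.

We call the elements of $W$ **trees**. We write $c(u)$ for the generator $(c,u)$ and call it a **node**, with **children** $u(q)$. The **rank** of a tree $t$ is the least $\alpha$ with $t\in W_\alpha$. The set $W$ is an algebra, and recursion on rank gives a unique homomorphism $\mathrm{val}_X:W\to X$ to any algebra $X$.

Each tree $t$ is generated under the operations of $\mathbb T$ by a least finite set of nodes, its **support** $\mathrm{supp}(t)$. In the pure case this is $\{t\}$. Otherwise, suppose that both $Y$ and $Y'$ generate $t$. The $\mathbb T$-endomorphism that fixes $Y'$ and sends all other nodes to a constant fixes $t$, and shows that $Y\cap Y'$ generates $t$. The children of the nodes in $\mathrm{supp}(t)$ have smaller rank than $t$.

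A tree reads as a strategy. At a node $c(u)$, Player calls the variable $c$. With a question $(j,\vec e)$, Opponent inspects the $j$-th argument and names the variables it binds. Player later uses these names in place of justification pointers.

### 3.2. Reflection

**Definition 3.2.** Let $X$ be an algebra and $c\in N_B$. The **reflection** ${\uparrow^X}c\in X_B$ is defined by induction on $B$:

$$({\uparrow^X}c)(f_1,\dots,f_m)=c^X\Big((j,\vec e)\mapsto f_j({\uparrow^X}\vec e)\Big).$$

Here $\uparrow^X$ acts on tuples componentwise. The types of $\vec e$ are smaller than $B$, so this is well defined.

**Lemma 3.3.** *If $g:X\to Y$ is a homomorphism and $c\in N_B$, then ${\uparrow^X}c\mathrel{g_B}{\uparrow^Y}c$.*

*Proof.* We use induction on $B$. Suppose $f_j\mathrel{g_{B_j}}f'_j$ for all $j$. The induction hypothesis gives $g(f_j({\uparrow^X}\vec e))=f'_j({\uparrow^Y}\vec e)$ for every question $(j,\vec e)$. We conclude with $g(c^X(u))=c^Y(g\circ u)$. ∎

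With enough names, every tuple of arguments is a tuple of reflections.

**Lemma 3.4.** *Let $X$ be a nonempty model of $\mathbb T$ with $|X_B|\le\mu$ for all subexpressions $B$ of $A$, and let $d_i\in X_{A_i}$. Then $X$ extends to an algebra in which ${\uparrow}a_i=d_i$ for all $i$.*

*Proof.* Choose surjections $\rho:N_B\to X_B$ with $\rho(a_i)=d_i$, and sections $s$ of them. Define

$$c^X(u)=\rho(c)(f^u_1,\dots,f^u_m),\qquad\text{where } f^u_j(\vec b)=u(j,s\vec b).$$

We show ${\uparrow}c=\rho(c)$ by induction on types. If $u(j,\vec e)=f_j({\uparrow}\vec e)$, then $f^u_j(\vec b)=f_j(\rho s\vec b)=f_j(\vec b)$. Hence $({\uparrow}c)(\vec f)=\rho(c)(\vec f)$. ∎

**Renamings.** A **renaming** is a type-preserving map $h:N\to N$. It acts on questions by $h(j,\vec e)=(j,h\vec e)$. It can be applied to Player's names or to Opponent's. Accordingly, an algebra $X$ yields two algebras $h_*X$ and $h^*X$ on the same model of $\mathbb T$:

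$$c^{h_*X}(u)=(hc)^X(u),\qquad c^{h^*X}(u)=c^X(u\circ h).$$

**Lemma 3.5.** *For every name $c$, we have ${\uparrow^{h_*X}}c={\uparrow^{h^*X}}(hc)$.*

*Proof.* On arguments $\vec f$, both sides apply $(hc)^X$, respectively to

$$(j,\vec e)\mapsto f_j({\uparrow^{h_*X}}\vec e)\qquad\text{and}\qquad (j,\vec e)\mapsto f_j({\uparrow^{h^*X}}h\vec e).$$

These agree by induction on the type of $c$. ∎

We also write $h_*,h^*:W\to W$ for $\mathrm{val}_{h_*W}$ and $\mathrm{val}_{h^*W}$. They preserve the operations of $\mathbb T$ and send nodes to nodes:

$$h_*(c(u))=(hc)(h_*\circ u),\qquad h^*(c(u))=c(h^*\circ u\circ h).\tag{1}$$

By induction on rank, the identity renaming acts trivially, and

$$(hk)_*=h_*k_*,\qquad (hk)^*=k^*h^*,\qquad h_*k^*=k^*h_*,\tag{2}$$

$$\mathrm{val}_{h_*X}=\mathrm{val}_X\circ h_*,\qquad \mathrm{val}_{h^*X}=\mathrm{val}_X\circ h^*.\tag{3}$$

In particular, if $h$ is surjective with section $s$, then $s^*h^*=\mathrm{id}$, so $h^*$ is injective.

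## 4. Uniform Trees are Normal Terms

### 4.1. Expansion and Uniformity

A normal term $M:o$ with free variables in $N$ has an **expansion** $\|M\|\in W$, defined by induction on its size:

$$\|\omega\,M_1\cdots M_k\|=\omega(\|M_1\|,\dots,\|M_k\|),$$

$$\|c\,(\lambda\vec x_1.M_1)\cdots(\lambda\vec x_m.M_m)\|=c\big((j,\vec e)\mapsto\|M_j[\vec e/\vec x_j]\|\big).$$

We write $hM$ for the result of renaming the free variables of $M$ by $h$, avoiding capture.

**Lemma 4.1.** *For every such $M$:*

1. *$\mathrm{val}_X\|M\|$ is the denotation of $M$ over $X$ in the environment $c\mapsto{\uparrow^X}c$;*
2. *$h_*\|M\|=h^*\|hM\|$ for every renaming $h$.*

*Proof.* Both are by induction on size, and the case of an operation $\omega$ is immediate. Let $M$ have head variable $c$.

(1) By Definition 3.2, the denotation of $M$ is $c^X$ applied to the family of the denotations of the terms $M_j[\vec e/\vec x_j]$. Apply the induction hypothesis to these.

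(2) Write $\lambda\vec y_j.M'_j$ for $h(\lambda\vec x_j.M_j)$. By (1) of Section 3, both sides are nodes with head $hc$. Their children at $(j,\vec e)$ are $h_*\|M_j[\vec e/\vec x_j]\|$ and $h^*\|M'_j[h\vec e/\vec y_j]\|$. These agree by induction, since $h(M_j[\vec e/\vec x_j])=M'_j[h\vec e/\vec y_j]$. ∎

**Definition 4.2.** For a finite set $\Gamma$ of names, let $P_\Gamma$ be the monoid of surjective renamings that fix $\Gamma$ pointwise. A tree $t$ is **$\Gamma$-uniform** if $h_*t=h^*t$ for all $h\in P_\Gamma$.

For bijective $h$, this says that the identity of names is irrelevant, as is the identity of events in the isogmentations of [BCV25]. The non-injective renamings also prevent Player from testing names for equality.

With effects, a renaming might exchange the summands of a tree. We first rule this out. We use the fact that the symmetric group of an infinite set has no nontrivial finite quotient, which follows from the classification of its normal subgroups [Bae34].

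**Lemma 4.3.** *If $t$ is $\Gamma$-uniform, so is every node in $\mathrm{supp}(t)$.*

*Proof.* Let $Y=\mathrm{supp}(t)$. Any $\mathbb T$-endomorphism $\varphi$ of $W$ that sends nodes to nodes satisfies $\mathrm{supp}(\varphi t')\subseteq\varphi(\mathrm{supp}(t'))$ for all $t'$.

Let $h\in P_\Gamma$. Applying this inclusion to $h^*$ and to its left inverse $s^*$ gives $\mathrm{supp}(h^*t)=h^*Y$. Therefore

$$h^*Y=\mathrm{supp}(h_*t)\subseteq h_*Y.$$

Since $h^*$ is injective and $Y$ is finite, the inclusion is an equality and $h_*$ is injective on $Y$. So there is a unique permutation $\pi_h$ of $Y$ with $h_*y=h^*\pi_hy$ for all $y\in Y$. By (2),

$$(hk)_*y=h_*k^*\pi_ky=k^*h_*\pi_ky=k^*h^*\pi_h\pi_ky=(hk)^*\pi_h\pi_ky,$$

so $\pi_{hk}=\pi_h\pi_k$. We must show that every $\pi_h$ is the identity.

The bijections in $P_\Gamma$ form a finite product of symmetric groups of infinite sets. Hence $\pi_\sigma=\mathrm{id}$ when $\sigma$ is bijective.

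Now choose $k\in P_\Gamma$ all of whose fibres have cardinality $\mu$. For $h\in P_\Gamma$, the fibres of $hk$ also have cardinality $\mu$. For each name $c$, choose a bijection $(hk)^{-1}(c)\to k^{-1}(c)$, fixing $c$ if $c\in\Gamma$. Together these form a bijection $\sigma\in P_\Gamma$ with $hk=k\sigma$. Then $\pi_h\pi_k=\pi_k$, so $\pi_h=\mathrm{id}$. ∎

**Proposition 4.4.** *A tree is $\Gamma$-uniform if and only if it is $\|M\|$ for a normal term $M$ with free variables in $\Gamma$.*

*Proof.* Such expansions are uniform by Lemma 4.1(2). For the converse we use induction on rank, for all $\Gamma$ at once.

Let $t$ be $\Gamma$-uniform. It is obtained from its support by operations of $\mathbb T$, so it suffices to express each node $c(u)\in\mathrm{supp}(t)$ as an expansion. By Lemma 4.3 and (1), all $h\in P_\Gamma$ and $q\in Q(c)$ satisfy

$$hc=c,\qquad h_*(u(q))=h^*(u(hq)).\tag{4}$$

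*Head variable.* A name outside $\Gamma$ is moved by some transposition in $P_\Gamma$. Hence $c\in\Gamma$.

*Fresh questions.* For each $j$, choose a question $(j,\vec x_j)$ whose names are distinct and outside $\Gamma$. By (4), the child $u(j,\vec x_j)$ is $(\Gamma\cup\vec x_j)$-uniform. It has smaller rank than $t$. So it is $\|M_j\|$ for some $M_j$ with free variables in $\Gamma\cup\vec x_j$.

*Other questions.* Given $(j,\vec e)$, there is $h\in P_\Gamma$ with $h\vec x_j=\vec e$, because the sets of names are infinite. By (4) and Lemma 4.1(2),

$$h^*(u(j,\vec e))=h_*\|M_j\|=h^*\|M_j[\vec e/\vec x_j]\|.$$

Since $h^*$ is injective, $u(j,\vec e)=\|M_j[\vec e/\vec x_j]\|$.

Thus $c(u)$ is the expansion of $c\,(\lambda\vec x_1.M_1)\cdots(\lambda\vec x_m.M_m)$. ∎

### 4.2. Invariant Families

We can now characterize terms when the ground type is allowed to vary.

**Theorem 4.5.** *Let $F_X\in X_A$ be given for every model $X$ of $\mathbb T$. The following are equivalent:*

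1. *There is a closed term $M:A$ with $F_X=[\![M]\!]_X$ for all $X$.*
2. *$F_X\mathrel{R_A}F_Y$ for every submodel $R\subseteq X\times Y$.*
3. *$F_X\mathrel{g_A}F_Y$ for every homomorphism of models $g:X\to Y$.*

*Proof.* Lemma 2.1 gives (1)⇒(2), and (2)⇒(3) is immediate. Assume (3).

Fix $\mu$ and set $t=F_W({\uparrow^W}\vec a)$. Lemma 3.3 applied to $\mathrm{val}_X$ gives, for every algebra $X$,

$$\mathrm{val}_X(t)=F_X({\uparrow^X}\vec a).$$

For a renaming $h$ that fixes $\vec a$, Lemma 3.5 then gives

$$h_*t=F_W({\uparrow^{h_*W}}\vec a)=F_W({\uparrow^{h^*W}}\vec a)=h^*t.$$

By Proposition 4.4, $t=\|M\|$ for some $M$ with free variables among $\vec a$.

Let $X$ be a model as in Lemma 3.4, and let $\vec d$ be any tuple of arguments. In the algebra given by that lemma, Lemma 4.1(1) yields

$$F_X(\vec d)=\mathrm{val}_X\|M\|=[\![\lambda\vec a.M]\!]_X(\vec d).$$

Over the empty set each type has at most one element, so the empty model needs no argument.

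As $\mu$ was arbitrary, for each cardinal $\nu$ some closed term denotes $F_X$ on all models of size at most $\nu$. The sets of such terms are nonempty and decrease with $\nu$. Since the closed terms form a set, this sequence is eventually constant, which gives (1). ∎

## 5. Definability over a Single Set

In this section $\mathbb T$ is pure and $D$ is a set of infinite cardinality $\kappa$. We take for $\mu$ the largest of the cardinals $|D_B|$, for $B$ a subexpression of $A$. An algebra is **small** if its carrier has cardinality exactly $\kappa$.

The algebra $W$ is not small in general, so a functional over $D$ cannot be evaluated in it. We shall reconstruct the tree from its values in small algebras.

### 5.1. Natural Evaluations

Call a cardinal **moderate** if it is at most one of $\kappa,\,2^\kappa,\,2^{2^\kappa},\dots$ Then $\mu$ is moderate. So is $|\Sigma X|\le 2^\mu$ for every small $X$.

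**Lemma 5.1.** *Let $Z$ be a nonempty set of moderate cardinality. Suppose that $\ell:D^Z\to D$ satisfies $\ell(g\circ p)=g(\ell(p))$ for all $g:D\to D$ and $p:Z\to D$. Then there is a unique $z\in Z$ such that $\ell(p)=p(z)$ for all $p$.*

*Proof.* Let $Z_p=p^{-1}(\ell(p))$. Taking for $g$ a retraction of $D$ onto the image of $p$ shows that $Z_p\ne\varnothing$. If $p=g\circ p'$, then $Z_{p'}\subseteq Z_p$. Any two maps $Z\to D$ factor through a common one, since $|D\times D|=|D|$. So the sets $Z_p$ generate a proper filter $\mathcal U$ on $Z$.

Say that $\mathcal U$ *decides* a set $I$ if every map $Z\to I$ has a fibre in $\mathcal U$. It then decides every nonempty set of cardinality at most $|I|$. By construction, $\mathcal U$ decides $D$.

Suppose that $\mathcal U$ decides an infinite set $I$, and let $Y_i\in\mathcal U$ for $i\in I$. Send each $z\in Z$ to some $i$ with $z\notin Y_i$, or to an extra point $*$ if there is none. The fibre of $i$ is disjoint from $Y_i$, so it is not in $\mathcal U$. Hence the fibre of $*$, which is $\bigcap_iY_i$, is in $\mathcal U$.

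It follows that $\mathcal U$ decides $2^I$. Indeed, each coordinate of a map $Z\to2^I$ has a fibre in $\mathcal U$, and the intersection of these fibres is a fibre of the map.

After finitely many such steps, $\mathcal U$ decides $Z$. Applied to the identity map, this gives $\{z\}\in\mathcal U$ for some $z$. Then $z\in Z_p$ for all $p$, as required. Uniqueness holds because maps into $D$ separate the points of $Z$. ∎

### 5.2. Implicit Operations

An **implicit operation** $\theta$ chooses an element $\theta(X)$ in each small algebra $X$, such that $g(\theta(X))=\theta(Y)$ for every homomorphism $g:X\to Y$. Every tree $t$ gives one, namely $X\mapsto\mathrm{val}_X(t)$.

**Probes.** To observe the first move of an implicit operation, we add a register to an algebra. For $X$ small and $p:\Sigma X\to D$, let $X\langle p\rangle$ be the small algebra on $X\times D$ with

$$c^{X\langle p\rangle}(w)=\big(c^X(u),\,p(c,u)\big),\qquad\text{where } u=\mathrm{pr}_1\circ w.$$

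**Lemma 5.2.** *For every implicit operation $\theta$ there are a name $c$ and implicit operations $\theta_q$, for $q\in Q(c)$, such that $\theta(X)=c^X(q\mapsto\theta_q(X))$ in all small algebras $X$.*

*Proof.* Let $\ell_X(p)$ be the second component of $\theta(X\langle p\rangle)$. For $g:D\to D$, the map $\mathrm{id}\times g$ is a homomorphism $X\langle p\rangle\to X\langle g\circ p\rangle$. So Lemma 5.1 applies to $\ell_X$, and gives a unique $(c_X,u_X)\in\Sigma X$ with

$$\ell_X(p)=p(c_X,u_X)\quad\text{for all }p.$$

*Naturality.* Let $g:X\to Y$ be a homomorphism and $p:\Sigma Y\to D$. Put $p'(c,u)=p(c,g\circ u)$. Then $g\times\mathrm{id}$ is a homomorphism $X\langle p'\rangle\to Y\langle p\rangle$, so $p(c_X,g\circ u_X)=p(c_Y,u_Y)$. As $p$ is arbitrary,

$$c_Y=c_X,\qquad u_Y=g\circ u_X.$$

The product of two small algebras is small and maps to both. Hence $c=c_X$ does not depend on $X$, and each $\theta_q(X)=u_X(q)$ defines an implicit operation.

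*Recomposition.* Choose an injection $i:X\to D$, and put $p(c',u)=i(c'^X(u))$. The map $x\mapsto(x,ix)$ is a homomorphism $X\to X\langle p\rangle$. Therefore $i(\theta(X))=\ell_X(p)=i(c^X(u_X))$, and so $\theta(X)=c^X(u_X)$. ∎

**Termination.** One small algebra ensures that this decomposition stops. Regard $\kappa$ as the set of ordinals below it, and let $S=\kappa\cup\{\infty\}$. Set

$$c^S(u)=\sup_{q\in Q(c)}\,(u(q)+1)$$

if no $u(q)$ is $\infty$ and this supremum is below $\kappa$. Set $c^S(u)=\infty$ otherwise.

**Lemma 5.3.** *If $\theta$ is an implicit operation with $\theta(S)\ne\infty$, there is a tree $t$ such that $\theta(X)=\mathrm{val}_X(t)$ for all small $X$.*

*Proof.* We use induction on the ordinal $\theta(S)$. Decompose $\theta$ by Lemma 5.2. The definition of $c^S$ gives $\theta_q(S)<\theta(S)$ for each $q$. So each $\theta_q$ is given by a tree $t_q$, and we take $t=c(q\mapsto t_q)$. ∎

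**Lemma 5.4.** *Two trees with the same value in every small algebra are equal.*

*Proof.* Let $c(u)$ and $c'(u')$ be such trees. The second component of $\mathrm{val}_{X\langle p\rangle}(c(u))$ is $p(c,\mathrm{val}_X\circ u)$. As $X$ and $p$ are arbitrary, $c=c'$, and $u(q)$ and $u'(q)$ have the same value in every small algebra. We conclude by induction on rank. ∎

### 5.3. The Definability Theorem

**Theorem 5.5.** *Let $D$ be an infinite set, $A$ a simple type and $F\in D_A$. The following are equivalent:*

1. *$F$ is the denotation of a closed pure λ-term.*
2. *$F\mathrel{R_A}F$ for every relation $R\subseteq D\times D$.*
3. *$F\mathrel{g_A}F$ for every function $g:D\to D$.*

*Proof.* Only (3)⇒(1) needs proof.

*An implicit operation.* The logical relation generated by a bijection is a bijection at each type. For each set $X$ of cardinality $\kappa$, transport $F$ along a bijection $b:D\to X$, obtaining $F_X\in X_A$. Let $g:X\to Y$ be a map between two such sets, and $b':D\to Y$ a bijection. Transport identifies $g_A$ with $(b'^{-1}gb)_A$, so (3) gives

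$$F_X\mathrel{g_A}F_Y.\tag{5}$$

The case $g=\mathrm{id}$ shows that $F_X$ does not depend on $b$. By (5) and Lemma 3.3,

$$\theta(X)=F_X({\uparrow^X}\vec a)$$

defines an implicit operation.

*It is given by a tree.* In the full hierarchy over the set $\kappa$, define an element $r_B$ of each type $B$ by

$$r_B(f_1,\dots,f_m)=\max_{1\le j\le m}\big(f_j(\vec r\,)+1\big).$$

Here $\vec r$ lists the elements $r_C$ for the argument types $C$ of $B_j$, and the empty maximum is $0$. The result is below $\kappa$, which is a limit ordinal.

Let $\iota:\kappa\to S$ be the inclusion. We claim that $r_B\mathrel{\iota_B}{\uparrow^S}c$ for every $c\in N_B$, by induction on $B$. Suppose $f_j\mathrel{\iota_{B_j}}f'_j$ for all $j$. The induction hypothesis gives $f'_j({\uparrow^S}\vec e)=f_j(\vec r\,)$ for every question $(j,\vec e)$. So the supremum defining $({\uparrow^S}c)(\vec f')$ is the finite maximum defining $r_B(\vec f)$. This proves the claim.

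By (5) applied to $\iota$,

$$\theta(S)=F_\kappa(r_{A_1},\dots,r_{A_n})\ne\infty.$$

Lemma 5.3 gives a tree $t$ with $\mathrm{val}_X(t)=F_X({\uparrow^X}\vec a)$ for all small $X$.

*The tree is uniform.* Let $h$ be a renaming that fixes $\vec a$, and let $X$ be small. Then $h_*X$ and $h^*X$ are small, with the same carrier as $X$. By equations (3) of Section 3 and Lemma 3.5,

$$\mathrm{val}_X(h_*t)=F_X({\uparrow^{h_*X}}\vec a)=F_X({\uparrow^{h^*X}}\vec a)=\mathrm{val}_X(h^*t).$$

Lemma 5.4 gives $h_*t=h^*t$. By Proposition 4.4, $t=\|M\|$ for some $M$ with free variables among $\vec a$.

*The term defines $F$.* Given arguments $\vec d$, Lemma 3.4 makes $D$ an algebra with ${\uparrow}\vec a=\vec d$. This algebra is small. By Lemma 4.1(1),

$$F(\vec d)=\mathrm{val}_D\|M\|=[\![\lambda\vec a.M]\!]_D(\vec d).\qquad∎$$

Pure terms with the same denotation over an infinite set are βη-equal [Fri75]. So the invariant elements of $D_A$ are in bijection with the closed η-long normal terms of type $A$. For example, those of type $(o\to o\to o)\to((o\to o)\to o)\to o$ correspond exactly to the closed untyped λ-terms. This is the set-theoretic counterpart of the adequacy theorem of [Atk09], with no Kripke relation.

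## 6. Innocent Strategies as Invariant Continuous Functionals

By a **domain** we mean a Scott domain: a pointed, bounded complete, algebraic dcpo with countably many compact elements. In this section $X_{B\to C}$ is the domain of *continuous* maps. Logical relations are defined as before, within these hierarchies.

A **Böhm tree** is a possibly infinite η-long normal term in which $\bot:o$ may occur. It denotes the supremum of the denotations of its finite truncations. The closed Böhm trees of type $A$ are the syntactic presentation of the innocent strategies [HO00] on the arena of $A$, where $o$ has a single move as in [BCV25].

**Continuous algebras.** Take $\mathbb T=\mathbb T_\bot$ and $\mu=\aleph_0$. A **continuous algebra** is a domain $X$ with continuous operations $c^X:X^{Q(c)}\to X$, where $\bot$ denotes the least element. Its reflections are continuous, and $h_*X$ and $h^*X$ are again continuous algebras. Lemmas 3.3, 3.5 and 4.1 hold in the continuous hierarchy, with the same proofs.

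Let $W^\infty\supseteq W$ be the set of possibly non-well-founded trees built from nodes and $\bot$, ordered by replacing occurrences of $\bot$ with trees. It is a continuous algebra, whose compact elements are the trees with finitely many nodes. Define truncation by

$$t|_0=\bot,\qquad \bot|_k=\bot,\qquad c(u)|_{k+1}=c\big(q\mapsto u(q)|_k\big).$$

Then $t|_k\in W$. For a continuous algebra $X$, the maps $t\mapsto\mathrm{val}_X(t|_k)$ are continuous and increase with $k$, by induction on $k$. Their supremum is a strict continuous homomorphism $W^\infty\to X$ extending $\mathrm{val}_X$, for which we keep the same name. In particular $h_*$ and $h^*$ extend to $W^\infty$. They still satisfy (1), and hence commute with truncation.

Lemma 3.4 must be replaced, since an arbitrary family $u$ need not describe continuous functions. Let $X^\top$ be $X$ with a new greatest element. It is a domain, and the inclusion $\iota:X\to X^\top$ is strict and continuous.

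**Lemma 6.1.** *Let $X$ be a domain and let $d_i\in X_{A_i}$ be compact. Then $X^\top$ extends to a continuous algebra in which $d_i\mathrel{\iota_{A_i}}{\uparrow}a_i$ for all $i$.*

*Proof.* Choose surjections $\rho$ from each $N_B$ onto the compact elements of $X_B$, with $\rho(a_i)=d_i$.

Call $u:Q(c)\to X^\top$ *bounded* if there are $f_j\in X_{B_j}$ with $u(j,\vec e)\le f_j(\rho\vec e)$ for all questions. There is then a least such tuple $\vec f^{\,u}$. Its $j$-th component is the supremum of the step functions with threshold $\rho\vec e$ and value $u(j,\vec e)$, which exists by bounded completeness. Set

$$c^{X^\top}(u)=\begin{cases}\rho(c)(\vec f^{\,u})&\text{if $u$ is bounded,}\\ \top&\text{otherwise.}\end{cases}$$

This operation is monotone. Consider a directed family $(u_i)$. If all $u_i$ are bounded, then $\sup_i\vec f^{\,u_i}$ is the least bound of $\sup_iu_i$. If some $u_i$ is unbounded, the operation takes the value $\top$ both there and at the supremum. So it is continuous.

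We show $\rho(c)\mathrel{\iota_B}{\uparrow}c$ by induction on $B$. Suppose $f_j\mathrel{\iota_{B_j}}f'_j$ for all $j$. By induction, the family $u(j,\vec e)=f'_j({\uparrow}\vec e)$ satisfies $u(j,\vec e)=f_j(\rho\vec e)$. The order on continuous maps is determined by compact arguments, so $\vec f^{\,u}=\vec f$. Hence $({\uparrow}c)(\vec f')=\rho(c)(\vec f)$. ∎

**Theorem 6.2.** *Let $F_X\in X_A$ be given for every domain $X$. Then $F_X\mathrel{g_A}F_Y$ holds for all strict continuous maps $g:X\to Y$ if and only if $F$ is the denotation of a closed Böhm tree of type $A$. This Böhm tree is unique.*

*Proof.* Finite Böhm trees are invariant, as in Lemma 2.1. Each $g_A$ is closed under directed suprema, by induction on $A$. So all Böhm trees are invariant.

Conversely, let $F$ be invariant and put $t=F_{W^\infty}({\uparrow}\vec a)$. As in Theorem 4.5, Lemma 3.3 gives $\mathrm{val}_X(t)=F_X({\uparrow}\vec a)$ for every continuous algebra $X$. Lemma 3.5 then gives $h_*t=h^*t$ whenever $h$ fixes $\vec a$.

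Each $t|_k$ is therefore uniform. By Proposition 4.4, $t|_k=\|M_k\|$ for a finite normal term $M_k$ with free variables among $\vec a$.

For $\mathbb T_\bot$, expansion commutes with truncation. It is also injective, since the head is read at the root and the arguments at fresh questions. So $M_k$ is the truncation of $M_{k+1}$ at depth $k$, and these terms define a Böhm tree $M$.

Let $X$ be a domain and $\vec d$ a tuple of compact arguments. In the algebra of Lemma 6.1,

$$\begin{aligned}
\iota(F_X(\vec d))&=F_{X^\top}({\uparrow}\vec a)=\sup_k\mathrm{val}_{X^\top}\|M_k\|\\
&=\sup_k[\![\lambda\vec a.M_k]\!]_{X^\top}({\uparrow}\vec a)=\iota\Big(\sup_k[\![\lambda\vec a.M_k]\!]_X(\vec d)\Big).
\end{aligned}$$

So $F_X$ and $[\![\lambda\vec a.M]\!]_X$ agree on compact arguments, and hence are equal.

For uniqueness, suppose that $\lambda\vec a.M'$ also denotes $F$. By Lemma 4.1(1) in $W^\infty$, the tree $t$ is the supremum of the expansions of the truncations of $M'$. So the truncation of $M'$ at depth $k$ has expansion $t|_k$, and equals $M_k$. ∎

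## 7. Concluding Remarks

The hypotheses of Theorem 5.5 cannot be relaxed in three natural directions.

First, permutations and unary predicates are not enough. The function sending $(x,y,z)$ to $z$ if $x=y$, and to $x$ otherwise, is invariant under both and is not definable.

Second, the theorem does not extend to all finite sets. Over a finite set, invariance under binary relations is decidable, whereas definability in the full hierarchies over finite sets is undecidable [Loa01].

Third, it fails if we add a type $\mathbf 2$ of Booleans, related by equality. At type $(o\to\mathbf 2)\to(o\to o)\to o\to\mathbf 2$, the functional that tests whether $p(f^kx)$ holds for some $k$ is invariant under all logical relations. It is not definable, since a term inspects only boundedly many iterates.

Finally, our theorems concern the strategies of λ-terms, weighted λ-terms and Böhm trees. An arbitrary weighted sum of isogmentations in the sense of [BCV25] may also differentiate its arguments, which has no meaning for arbitrary functions. We leave open whether all such strategies are characterized by invariance under linear maps in a model of power series.
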